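\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Helly}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\DeclareMathOperator{\Ent}{\mathsf{Ent}}

\title{Dual coordinates yield a short proof of global regularity for\\
unidimensional pressureless information geometric regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information geometric regularization modifies the Euler equations so that fluid
particles do not collide. Cao and Sch\"afer proved that, in one dimension and without
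pressure, it has global solutions that are as regular as their data and that approach
the entropy solution as the regularization parameter $\alpha$ tends to zero.
This work gives a short proof of their theorem. If $X$ denotes particle position as a
function of mass, the equation says that $X+\alpha(1/X')'$ is affine in time.
An elementary bound on the logarithm of the density, combined with the inverse function
theorem, shows that this expression is a global chart from the manifold of
diffeomorphisms onto a Banach space. Existence, regularity, and geodesic completeness
follow together. The argument also gives uniqueness of classical solutions and
convergence at the rate $\sqrt{\alpha}$.
\end{abstract}

\noindent\textbf{Key words.} Pressureless Euler, information geometric regularization,
dual geodesics, global inversion, sticky particles

\smallskip
\noindent\textbf{MSC codes.} 35L65, 35Q31, 47J07, 58B20, 76L05

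\section{Introduction}

\subsection{Background: Global solutions of information geometric regularization}

\paragraph{Collisions and their regularization.}
Particles of a pressureless gas move at constant speed until they collide. In one
dimension, the flow is continued past a collision by letting the particles stick together
\cite{NS,CSW}. The information geometric regularization (IGR) of Cao and Sch\"afer
\cite{CS23} instead keeps them apart, by bending their paths with a logarithmic barrier.
It has since been given Hamiltonian and thermodynamic variants \cite{BTSS25,TSG}, and its
traveling waves in the presence of pressure are analyzed in \cite{BTSS26}.

\paragraph{The known proof.}
Global existence for unidimensional pressureless IGR is the main result of \cite{CS24}.
It is the only proof that we are aware of, and it has four stages. It minimizes a relaxed
functional over monotone maps, separately at each time. It bounds the density of the
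minimizer from below and above by constructing competitors, which is its hardest step.
It then derives the optimality condition and spatial regularity. Finally, it obtains two
time derivatives from a series of stability estimates. The limit $\alpha\to0$ is treated
by $\Gamma$-convergence.

\subsection{This work: Inverting the dual coordinates}

\paragraph{The problem.}
Fix $\alpha>0$, an interval $[a,b]$ of length $\ell$, a positive probability density
$\mu$ on it, and a velocity $u_0$. The equations are
\begin{equation}\label{eq:euler}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x(\rho u^2+\Sigma)=0,\\
\rho^{-1}\Sigma-\alpha\,\partial_x(\rho^{-1}\partial_x\Sigma)=2\alpha(\partial_xu)^2,\\
u=\partial_x\Sigma=0\quad\text{at }x=a\text{ and }x=b,\\
\rho(\cdot,0)=\mu,\qquad u(\cdot,0)=u_0.
\end{cases}
\end{equation}
Their Lagrangian form, for a flow map $\Phi_t$ that fixes $a$ and $b$, is
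\begin{equation}\label{eq:lagrange}
\mu\ddot\Phi_t
-\alpha\,\partial_x\!\left(\frac{\mu\,\partial_x\ddot\Phi_t}{(\partial_x\Phi_t)^2}\right)
+2\alpha\,\partial_x\!\left(\frac{\mu\,(\partial_x\dot\Phi_t)^2}{(\partial_x\Phi_t)^3}\right)=0,
\qquad \Phi_0=\Id,\quad\dot\Phi_0=u_0.
\end{equation}

\paragraph{The idea.}
Along each particle path, the quantity $x+\alpha\,\partial_x\log\rho$ is an affine
function of time. Since $x$ stays in $[a,b]$, the function $\log\rho$ is Lipschitz at every
time. Since the total mass is one, $\rho$ is bounded above and away from zero. These
bounds are all that is needed to recover the flow from this quantity.

\paragraph{Our contributions.}
We reprove the following results of \cite{CS24}, without using any of its lemmas.
\begin{enumerate}
\item For $k\ge0$, $\mu\in C^{k+1}$, and $u_0\in C^{k+2}$ vanishing at $a$ and $b$,
problems \eqref{eq:lagrange} and \eqref{eq:euler} have global solutions with the
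regularity of the data. For \eqref{eq:lagrange}, the same holds in the scale
$W^{k,\infty}$ (Theorems~\ref{thm:lagrange} and~\ref{thm:euler}). The dual connection is
geodesically complete (Remark~\ref{rem:complete}).
\item These flows are the variational solutions of \cite{CS24}, which exist and are unique
and stable for rough data as well (Theorem~\ref{thm:variational}).
\item For $\mu\in W^{1,1}$ and $u_0\in W^{2,1}$, the flows converge to the entropy
solution as $\alpha\to0$ (Theorem~\ref{thm:limit}).
\end{enumerate}
The first item rests only on the Lax--Milgram lemma, the Arzel\`a--Ascoli theorem, and the
inverse function theorem. In addition, we obtain uniqueness of classical solutions, which
\cite{CS24} leaves to future work, and a convergence rate that remains valid after shocks
form.

\paragraph{Origin of the ingredients.}
That dual geodesics are straight lines in the coordinates given by the gradient of the
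barrier is a basic fact of information geometry \cite{Amari}, and it is the starting point
of \cite{CS23,CS24}. The equation that we solve is the optimality condition of
\cite[Section~4.4]{CS24}. There it is derived from the density bounds, whereas here it
implies them. For monotone right-hand sides it is also the optimality condition of one
step of the Jordan--Kinderlehrer--Otto scheme for the heat equation \cite{JKO}. In that
setting it is well known to make $\log\rho$ Lipschitz; see \cite[Chapter~8]{San} and
\cite{FS}. Absorbing a density gradient into a new unknown is also familiar from the
effective velocity of viscous compressible flow \cite{BD}. Our inversion argument is the
classical continuity method. The two inequalities of Lemma~\ref{lem:tangent} are versions
of the duality gap bound for logarithmic barriers \cite[Section~11.2]{BV} and of McCann's
displacement convexity \cite{McCann}.

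\paragraph{Overview.}
\textbf{Section~\ref{sec:chart}} shows that the dual coordinates form a global chart.
\textbf{Section~\ref{sec:solutions}} reads off the Lagrangian and Eulerian solutions.
\textbf{Section~\ref{sec:limit}} treats rough data and the limit $\alpha\to0$, and
\textbf{Section~\ref{sec:conclusion}} concludes.
We write $E^k$ for either $C^k$ or $W^{k,\infty}$ on a compact interval, with the same
choice for all $k$. Multiplication is continuous on $E^k$. For $k\geq1$, the map
$f\mapsto1/f$ is smooth on the open set $\{\min f>0\}$, and $E^k_0$ denotes the functions
that vanish at both endpoints. Dots are time derivatives and primes are derivatives in the
mass variable $m\in[0,1]$. Integrals without limits and the norms $\|\cdot\|_p$ refer to
Lebesgue measure $\Leb$ on $[0,1]$.

\section{Dual coordinates are a global chart}\label{sec:chart}

\subsection*{Overview}
Section~\ref{sec:local} defines the dual coordinate map and shows that it is an injective
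local diffeomorphism. Section~\ref{sec:global} bounds the density and deduces that the map
is onto.

\subsection{Local invertibility}\label{sec:local}
We describe the fluid by the position $X(m)$ of the particle that has mass $m$ to its
left. For $k\ge0$, the configurations
\[
\Diff^{k+2}:=\{X\in E^{k+2}([0,1]):\ X(0)=a,\ X(1)=b,\ \min X'>0\}
\]
form an open subset of an affine space modeled on $E^{k+2}_0$. The density at the particle
$m$ is $r:=1/X'$. Define
\begin{equation}\label{eq:S}
S\colon\Diff^{k+2}\to E^k,\qquad S(X):=X+\alpha r'.
\end{equation}
This map is smooth, being composed of bounded linear maps and a reciprocal. Its derivative
is $\DD S(X)\theta=\theta-\alpha(r^2\theta')'$.

\begin{lemma}\label{lem:local}
The map $S$ is injective, and $\DD S(X)\colon E_0^{k+2}\to E^k$ is an isomorphism for
every $X\in\Diff^{k+2}$.
\end{lemma}

\begin{proof}
For $X,Y\in\Diff^{k+2}$, integration by parts gives
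\[
\int\big(S(X)-S(Y)\big)(X-Y)=\int(X-Y)^2+\alpha\int\frac{(X'-Y')^2}{X'Y'},
\]
so $S$ is injective. Let $h\in E^k$. By the Lax--Milgram lemma, the equation
$\alpha(r^2\theta')'=\theta-h$ has exactly one weak solution $\theta\in H^1_0\subset E^0$.
If $\theta\in E^j$ with $j\le k$, then $r^2\theta'\in E^{j+1}$. Since
$r^{-2}=(X')^2\in E^{k+1}$, this gives $\theta\in E^{j+2}$. By induction,
$\theta\in E_0^{k+2}$. Thus $\DD S(X)$ is a bounded linear bijection of Banach spaces, and
hence an isomorphism.
\end{proof}

\subsection{Density bounds and global invertibility}\label{sec:global}

\begin{lemma}\label{lem:bound}
Let $X\in\Diff^2$ and $g=S(X)$. Then
\[
e^{-K}\le\ell r\le e^{K},\qquad\text{where}\quad
K:=\frac{\ell}{\alpha}\big(\|g\|_\infty+\max\{|a|,|b|\}\big).
\]
\end{lemma}

\begin{proof}
We have $\alpha(\log r)'=\alpha r'X'=(g-X)X'$ and $\int X'=\ell$, so
$\int|(\log r)'|\le K$. By the mean value theorem, $X'=\ell$ at some point, and there
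$\log(\ell r)=0$.
\end{proof}

\begin{theorem}\label{thm:chart}
For every $k\ge0$, the map $S\colon\Diff^{k+2}\to E^k$ is a bijection with a $C^\infty$
inverse.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local} and the inverse function theorem in Banach spaces, $S$ is a
$C^\infty$ diffeomorphism onto a nonempty open subset of $E^k$. As $E^k$ is connected, it
remains to show that this subset is closed.

Let $g_n=S(X_n)\to g$ in $E^k$. By Lemma~\ref{lem:bound}, the densities $r_n$ are bounded
above and away from zero, uniformly in $n$. They are uniformly Lipschitz because
$\alpha r_n'=g_n-X_n$. A subsequence therefore converges uniformly to a continuous
function $r>0$. Along it, $X_n'=1/r_n$ converges uniformly as well, so $X_n\to X$ in $C^1$.
The limit satisfies $X(0)=a$, $X(1)=b$, and
\[
X'=1/r,\qquad \alpha r(m)=\alpha r(0)+\int_0^m(g-X).
\]
If $X\in E^j$ with $j\le k$, the second identity gives $r\in E^{j+1}$, and the first then
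gives $X\in E^{j+2}$. By induction, $X\in\Diff^{k+2}$, and $S(X)=g$.
\end{proof}

\section{Lagrangian and Eulerian solutions}\label{sec:solutions}

\subsection*{Overview}
Section~\ref{sec:lagrange} solves \eqref{eq:lagrange} by applying $S^{-1}$ to a straight
line. Section~\ref{sec:euler} passes to \eqref{eq:euler} by identifying the entropic
pressure $\Sigma$ with $\alpha\ddot r$. Throughout this section, $k\ge0$,
$\mu\in E^{k+1}$ is a probability density with $\min\mu>0$, and $u_0\in E_0^{k+2}$.

\subsection{The flow map}\label{sec:lagrange}
Let $M_0(x):=\int_a^x\mu$ and $X_0:=M_0^{-1}$. Then $X_0'=1/(\mu\circ X_0)$. By the chain
rule, $X_0\in\Diff^{k+2}$, and composition with $X_0$ is a linear isomorphism from
$E^j([a,b])$ to $E^j([0,1])$ for $j\le k+2$. Put $V_0:=u_0\circ X_0$ and
\begin{equation}\label{eq:solution}
g_t:=S(X_0)+t\,\DD S(X_0)V_0,\qquad X_t:=S^{-1}(g_t),\qquad\Phi_t:=X_t\circ M_0.
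\end{equation}
Since $r_0=\mu\circ X_0$ and $r_0^2V_0'=(\mu\,\partial_xu_0)\circ X_0$, the line $g_t$ is
given explicitly by
\begin{equation}\label{eq:line}
g_t=p_t+\alpha q_t',\qquad p_t:=(\Id+tu_0)\circ X_0,\qquad
q_t:=\big(\mu\,(1-t\,\partial_xu_0)\big)\circ X_0.
\end{equation}

\begin{theorem}\label{thm:lagrange}
The curve $t\mapsto\Phi_t$ lies in $C^\infty(\R;E^{k+2})$, consists of increasing
diffeomorphisms of $[a,b]$, and solves \eqref{eq:lagrange}. It depends smoothly on
$u_0\in E^{k+2}_0$. Every solution in $C^2([0,T);E^{k+2})$ that consists of increasing
diffeomorphisms of $[a,b]$ coincides with it.
\end{theorem}

\begin{proof}
The regularity in $t$ and $u_0$ follows from Theorem~\ref{thm:chart}. For any
$X\in\Diff^{k+2}$ and $\Phi=X\circ M_0$, we have $r\circ M_0=\mu/\partial_x\Phi$ and hence
\[
\mu\cdot\big(S(X)\circ M_0\big)=\mu\Phi+\alpha\,\partial_x\!\left(\frac{\mu}{\partial_x\Phi}\right).
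\]
Along a $C^2$ curve, the second time derivative of the right-hand side is the left-hand
side of \eqref{eq:lagrange}. The differential equation thus says that $t\mapsto S(X_t)$ is
affine. Because $S$ and $\DD S(X_0)$ are injective, the initial conditions say that this
affine function has the same value and slope at $t=0$ as $g_t$. So \eqref{eq:lagrange} is
equivalent to $S(X_t)=g_t$.
\end{proof}

\begin{remark}[Geodesic completeness]\label{rem:complete}
In mass coordinates, the barrier of \cite{CS23,CS24} is, up to a constant,
$\psi(X)=\int\big(\tfrac12(X-X_0)^2-\alpha\log X'\big)$. Its derivative is
$\DD\psi(X)\theta=\int(S(X)-X_0)\theta$, and its dual geodesics are the curves along which
$\DD\psi$ is affine. By Theorem~\ref{thm:chart}, the dual geodesic through any
$X\in\Diff^{k+2}$ with any velocity $V\in E_0^{k+2}$ is $S^{-1}(S(X)+t\,\DD S(X)V)$, which
is defined for all $t\in\R$.
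\end{remark}

\subsection{PDE solution}\label{sec:euler}

\begin{theorem}\label{thm:euler}
Let $E^k=C^k$, let $X_t$ be given by \eqref{eq:solution}, and let $r_t=1/X_t'$. Define
$\rho,u,\Sigma$ by
\[
\rho(X_t(m),t)=r_t(m),\qquad u(X_t(m),t)=\dot X_t(m),\qquad
\Sigma(X_t(m),t)=\alpha\ddot r_t(m).
\]
Then $0<\rho\in C^{k+1}([a,b]\times\R)$ and $u,\Sigma\in C^{k+2}([a,b]\times\R)$, and these
functions solve \eqref{eq:euler}. In particular,
\[
u\in C^0(\R;C^{k+2})\cap C^1(\R;C^{k+1}),\qquad \rho\in C^0(\R;C^{k+1})\cap C^1(\R;C^k).
\]
For any $T>0$, this is the only solution on $[0,T)$ with
$u\in C^0([0,T);C^2)\cap C^1([0,T);C^1)$, $0<\rho\in C^1([a,b]\times[0,T))$, and
$\Sigma(\cdot,t)\in C^2$ for each $t$.
\end{theorem}

\begin{proof}
We abbreviate $f(X_t(m),t)$ by $f\circ X$, and write $D_t:=\partial_t+u\,\partial_x$ and
$\sigma:=\Sigma\circ X$.

\emph{Change of variables.} Suppose that $u\circ X=\dot X$ and $\rho\circ X=r=1/X'$. The
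chain rule gives $\partial_t(f\circ X)=(D_tf)\circ X$ and
$r\,(f\circ X)'=(\partial_xf)\circ X$. Differentiating $r=1/X'$ in time, we find
\begin{align}
\dot r&=-r^2\dot X'=-(\rho\,\partial_xu)\circ X,\label{eq:rdot}\\
\ddot r&=2r^3(\dot X')^2-r^2\ddot X'
=\big(2\rho(\partial_xu)^2-\rho\,\partial_xD_tu\big)\circ X.\label{eq:rddot}
\end{align}
Identity \eqref{eq:rdot} is the mass equation. Given the mass equation, the momentum
equation reads $D_tu=-\rho^{-1}\partial_x\Sigma$. Given both, the elliptic equation reads
$\Sigma=\alpha\big(2\rho(\partial_xu)^2-\rho\,\partial_xD_tu\big)$. By \eqref{eq:rddot},
the three differential equations of \eqref{eq:euler} are therefore equivalent to
\begin{equation}\label{eq:system}
\ddot X+\sigma'=0,\qquad\sigma=\alpha\ddot r.
\end{equation}

\emph{Existence.} The curve \eqref{eq:solution} satisfies \eqref{eq:system} with
$\sigma:=\alpha\ddot r$, because $X+\alpha r'=g_t$ is affine in $t$. Since
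$X\in C^\infty(\R;C^{k+2})$, the functions $X$, $\dot X$, and $\ddot X$ are $C^{k+2}$
jointly in $(m,t)$, and $r$ is $C^{k+1}$. The function $\sigma$ is $C^{k+2}$, because
$\sigma'=-\ddot X$ and $\sigma(0,t)$ is smooth in $t$. The bijection
$(m,t)\mapsto(X_t(m),t)$ has Jacobian $X'>0$, so its inverse is $C^{k+2}$. This gives the
regularity of $\rho$, $u$, and $\Sigma$, and the change of variables gives the differential
equations. At $m=0$ and $m=1$ we have $\dot X=\ddot X=0$, hence $u=\partial_x\Sigma=0$ at
$x=a$ and $x=b$. The initial conditions follow from $r_0=\mu\circ X_0$ and
$\dot X_0=V_0$.

\emph{Uniqueness.} Given a solution in the stated class, let $X$ now solve
$\dot X=u\circ X$, starting from $X_0$. The endpoints stay fixed, and $X_t\in\Diff^2$.
Since $u$ and $\partial_xu$ are $C^1$ in $(x,t)$ and $\dot X'=(\partial_xu\circ X)X'$, both
$X$ and $X'$ have two time derivatives that are continuous in $(m,t)$. The mass equation
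shows that $(\rho\circ X)X'$ is constant in time, so $\rho\circ X=1/X'$. Hence
\eqref{eq:system} holds. For $\varphi\in C_c^\infty(0,1)$, it follows that
\[
\int S(X_t)\varphi=\int(X_t\varphi-\alpha r_t\varphi')
\]
has vanishing second time derivative. Its value and slope at $t=0$ are those of
$\int g_t\varphi$. Thus $S(X_t)=g_t$, which determines $X$ and with it $\rho$, $u$, and
$\Sigma$.
\end{proof}

\section{Variational solutions and their convergence}\label{sec:limit}

\subsection*{Overview}
Section~\ref{sec:variational} shows that $S^{-1}(g)$ minimizes the functional of
\cite{CS24}, and extends it to integrable $g$. Section~\ref{sec:convergence} deduces
convergence as $\alpha\to0$. Here $E^k=W^{k,\infty}$. Unless stated otherwise, $\mu$ is
only assumed to be bounded above and away from zero, so that $M_0$ and $X_0$ are
bi-Lipschitz.

\subsection{Existence and stability of minimizers}\label{sec:variational}
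Let $\Helly$ be the set of nondecreasing maps $Y\colon[0,1]\to[a,b]$ with $Y(0)=a$ and
$Y(1)=b$. For a probability measure $\nu$ on $[a,b]$, let $\Ent(\nu):=\int_a^bn\log n\dd y$
if $\nu$ has a density $n$, and $\Ent(\nu):=\infty$ otherwise. For $g\in L^1$ and
$Y\in\Helly$, define
\[
H(Y):=\Ent(Y_\#\Leb),\qquad J_g(Y):=\int\big(\tfrac12Y^2-gY\big)+\alpha H(Y).
\]
Jensen's inequality gives $H\ge-\log\ell$. The functional minimized in \cite{CS24} is
\[
\Phi\mapsto\int_a^b\tfrac12(\Phi-x)^2\mu\dd x+\alpha\Ent(\Phi_\#\mu)-f(\Phi).
\]
For $f(\Phi)=\int_a^bv\,\Phi\,\mu\dd x$, the substitution $Y=\Phi\circ X_0$ turns it into
$J_g$ with $g=(\Id+v)\circ X_0$, up to a constant. The variational solution at time $t$ is
the minimizer for
\[
f(\Phi)=\int_a^b\big(tu_0\Phi-\alpha(1-t\,\partial_xu_0)\,\partial_x\Phi\big)\mu\dd x,
\]
where the last term is integrated by parts. This corresponds to $g=g_t$ from
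\eqref{eq:line}.

\begin{lemma}\label{lem:tangent}
For $X\in\Diff^2$, $r=1/X'$, and $Y\in\Helly$,
\[
\int r'(Y-X)\le1\qquad\text{and}\qquad\int r'(Y-X)\le H(Y)-H(X).
\]
\end{lemma}

\begin{proof}
Let $M(y):=\Leb\{Y\le y\}$. Then $Y(m)\le y$ for $m<M(y)$, and $Y(m)>y$ for $m>M(y)$.
Writing $r(M(y))=r(0)+\int_0^{M(y)}r'$ and using Fubini's theorem, we get
\[
\int_a^br(M(y))\dd y=\ell\,r(0)+\int r'\,(b-Y).
\]
For $Y=X$, the left-hand side is $\int rX'=1$. Subtracting the two identities gives
\begin{equation}\label{eq:gap}
\int r'(Y-X)=1-\int_a^br(M(y))\dd y,
\end{equation}
and the first inequality follows from $r>0$.

For the second, we may assume that $Y_\#\Leb$ has a density $n$. Then $Y$ is strictly
increasing, so $M(Y(m))=m$. Integrate the elementary inequality
$n\log n\ge n\log s+n-s$ over $[a,b]$, with $s=r(M(y))$. By \eqref{eq:gap}, this gives
$H(Y)\ge\int\log r+\int r'(Y-X)$. Finally, $H(X)=\int\log r$, because $X_\#\Leb$ has
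density $r\circ X^{-1}$.
\end{proof}

\begin{theorem}\label{thm:variational}
For every $g\in L^1$ there is $X^g\in\Helly$ such that, for all $Y\in\Helly$,
\begin{gather}
J_g(Y)\ge J_g(X^g)+\tfrac12\|Y-X^g\|_2^2,\label{eq:min}\\
\int(X^g-g)(X^g-Y)\le\alpha.\label{eq:vi}
\end{gather}
In particular, $X^g$ is the unique minimizer of $J_g$, up to equality almost everywhere.
If $g\in L^\infty$, then $X^g=S^{-1}(g)$. For all $g,h\in L^1$, we have
$\|X^g-X^h\|_2\le\|g-h\|_2$.
\end{theorem}

\begin{proof}
For $g\in L^\infty$, take $X^g=X:=S^{-1}(g)$, so that $\alpha r'=g-X$. Then \eqref{eq:vi}
is the first inequality of Lemma~\ref{lem:tangent}. The second gives \eqref{eq:min},
because
\[
J_g(Y)-J_g(X)=\tfrac12\|Y-X\|_2^2+\alpha\Big(H(Y)-H(X)-\int r'(Y-X)\Big).
\]

For $g\in L^1$, choose bounded $g_n\to g$ in $L^1$. By Helly's selection theorem, a
subsequence of $X^{g_n}$ converges pointwise to some $X^g\in\Helly$. The pushforward
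measures then converge weakly. We use the standard fact that $\Ent$ is lower semicontinuous
under weak convergence of probability measures on $[a,b]$ \cite[Lemma~9.4.3]{AGS}. All
other terms converge by dominated convergence, so \eqref{eq:min} and \eqref{eq:vi} pass to
the limit. The value $J_g(X^g)$ is finite, as one sees by taking $Y$ affine.

Finally, add \eqref{eq:min} for $(g,Y)=(g,X^h)$ and for $(h,X^g)$. This gives
$\|X^g-X^h\|_2^2\le\int(g-h)(X^g-X^h)$, and the Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

\begin{remark}[Well-posedness for rough data]
Under the hypotheses of Section~\ref{sec:solutions}, $g_t$ is bounded, so the flow
\eqref{eq:solution} is the variational solution. If only $g_0\in L^1$ and
$g_1-g_0\in L^2$, the curve $t\mapsto X^{g_t}$ is still Lipschitz in $L^2$, and therefore
weakly differentiable. It also depends continuously on $g_1-g_0\in L^2$. This is the
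well-posedness statement of \cite[Section~2.4]{CS24}. The regularized variational solutions
considered there are the case $g_t=g_0+tV_0$.
\end{remark}

\subsection{Convergence to entropy solutions}\label{sec:convergence}
The set $\Helly$ is closed and convex in $L^2$. Let $P_t\in\Helly$ be the $L^2$ projection
of $p_t$ onto it. Then $\Phi^0_t:=P_t\circ M_0$ is the $L^2(\mu)$ projection of $\Id+tu_0$
onto the nondecreasing maps of $[a,b]$ that fix the endpoints. On the real line, this
formula gives the sticky particle solution \cite{NS,CSW}, which is the entropy solution
\cite{CG}. Exactly as in \cite[Section~3.1]{CS24}, we take $\Phi_t^0$ as the definition of
the entropy solution on $[a,b]$.

\begin{lemma}\label{lem:continuous}
If $p$ is continuous on $[0,1]$, its projection $P\in\Helly$ is continuous on $(0,1)$. If
also $p(0)=a$ and $p(1)=b$, then $P$ is continuous on $[0,1]$.
\end{lemma}

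\begin{proof}
Set $P(0-):=a$ and $P(1+):=b$, and suppose that $P(m-)<P(m+)$ at a point $m$ covered by the
statement. Then $p(m)>P(m-)$ or $p(m)<P(m+)$. The two cases are symmetric, so consider the
first, in which necessarily $m>0$. Choose $c$ with $P(m-)<c<\min\{p(m),P(m+)\}$, and then
$\varepsilon\in(0,m)$ with $p>c$ on $(m-\varepsilon,m]$. Replacing $P$ by $\max\{P,c\}$ on
this interval gives an element of $\Helly$ that is strictly closer to $p$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $\mu\in W^{1,1}$ with $\min\mu>0$, let $u_0\in W^{2,1}$, and let
$\Phi^\alpha_t:=X^{g_t}\circ M_0$ be the variational solution. For all $t\ge0$ and
$\alpha>0$,
\begin{equation}\label{eq:rate}
\|\Phi_t^\alpha-\Phi_t^0\|_{L^2(\mu)}^2
\le\alpha\Big(1+\ell\,\big\|\partial_x\big(\mu\,(1-t\,\partial_xu_0)\big)\big\|_{L^1(a,b)}\Big).
\end{equation}
Moreover, $\Phi_t^\alpha\to\Phi_t^0$ pointwise on $[a,b]$ as $\alpha\to0$. The convergence
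is uniform on $[a,b]$ if $u_0(a)=u_0(b)=0$.
\end{theorem}

\begin{proof}
Write $X=X^{g_t}$ and $P=P_t$. The projection satisfies $\int(p_t-P)(X-P)\le0$. Hence, by
\eqref{eq:line} and \eqref{eq:vi},
\[
\|X-P\|_2^2\le\int(X-p_t)(X-P)=\int(X-g_t)(X-P)+\alpha\int q_t'\,(X-P)
\le\alpha+\alpha\ell\|q_t'\|_1 .
\]
This is \eqref{eq:rate} in mass coordinates.

Fix $m\in(0,1)$ and $\eta>0$. By Lemma~\ref{lem:continuous}, there is $\delta>0$,
independent of $\alpha$, with $|P-P(m)|\le\eta$ on $[m-\delta,m+\delta]\subset(0,1)$. If
$|X(m)-P(m)|\ge2\eta$, then monotonicity of $X$ gives $|X-P|\ge\eta$ on one half of this
interval, and so $\|X-P\|_2^2\ge\eta^2\delta$. This is impossible for small $\alpha$. At
the endpoints, $X=P$. This proves pointwise convergence. If $u_0$ vanishes at $a$ and $b$,
then $P$ is continuous on $[0,1]$, and monotone functions that converge pointwise to a
continuous function on a compact interval converge uniformly.
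\end{proof}

\begin{remark}[Eulerian quantities]
The right-hand side of \eqref{eq:rate} also bounds the squared $2$-Wasserstein distance
between $(\Phi^\alpha_t)_\#\mu$ and $(\Phi^0_t)_\#\mu$. For the solutions of
Theorem~\ref{thm:euler} and smooth $\varphi$, we have
$\int_a^b\rho u\,\partial_x\varphi\dd x
=\frac{\mathrm{d}}{\mathrm{d}t}\int_a^b\varphi(\Phi^\alpha_t)\,\mu\dd x$.
The momenta therefore converge as well, in the sense of distributions.
\end{remark}

\begin{remark}[$\Gamma$-convergence]
We did not need the $\Gamma$-convergence proved in \cite{CS24}, but it is also immediate.
As $\alpha\to0$, we have $g_t\to p_t$ in $L^1$. For pointwise convergence on $\Helly$, the
lower limit inequality then follows from $H\ge-\log\ell$ and dominated convergence. A
recovery sequence for $Y$ is $(1-\alpha)Y+\alpha(a+\ell m)$. Its pushforward has density at
most $1/(\alpha\ell)$, so its entropy term is at most $-\alpha\log(\alpha\ell)\to0$.
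\end{remark}

\section{Summary, conclusion, and outlook}\label{sec:conclusion}
Global regularity of unidimensional pressureless IGR reduces to the invertibility of the
single map $X\mapsto X+\alpha(1/X')'$. The only nonlinear a priori estimate required is
Lemma~\ref{lem:bound}. Spatial regularity, time derivatives, and stability all come from
the smoothness of the inverse, and the variational description follows afterward.

The argument uses in an essential way that the dual coordinates move along a known straight
line. It makes no claim about flows with pressure or in several dimensions. With pressure,
the traveling waves of \cite{BTSS26} have an unbounded density gradient, which suggests that
a different estimate will be needed there.

\end{document}
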